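\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Assumption}

\title{Optimal signed motif tests for random graph mixture models,\\ and a disproof of the Bangachev--Bresler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signed motif counts are a standard way to test a random graph mixture against the Erd\H{o}s--R\'enyi graph $G(n,1/2)$. Bangachev and Bresler conjectured that whenever a polynomial of bounded degree detects a stochastic block model, so does the count of a star, of the triangle or of the 4-cycle. We show that the conjecture fails with three groups, which is the smallest possible number. No finite addition to the list repairs it: for every $k$, some block model is detected by the clique $K_k$ and by no other connected motif. We then find a correct list. For arbitrary block models whose expected group sizes diverge, cliques, stars and the graphs $K_{2,t}$ attain the detection threshold up to factors $n^{o(1)}$, even among polynomials of degree $o(\log^2 n)$. The threshold is given by an explicit formula. With a bounded number of groups, cliques are unnecessary and the comparison with bounded-degree polynomials involves no loss. The main tool is an inequality between signed motif moments which holds for every graphon.
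\end{abstract}

\section{Introduction}

Before fitting groups to a network, one would like to know whether it has any latent structure at all. The usual formulation is a test of the Erd\H{o}s--R\'enyi model against a mixture model, in which nodes carry independent hidden labels and edges are independent given these labels. With finitely many labels this is the stochastic block model \citep{HLL}. When its parameters vary with the number $n$ of nodes, it includes planted cliques, planted colourings and models with many small communities.

Small motifs carry much information about such models. \citet{AM} proved that edges and triads suffice to estimate the connectivities of an affiliation model. They study an average over $k$-tuples of nodes by conditioning on the labels and by sorting pairs of tuples according to their overlap. They also noticed that uniform labels and a symmetric connectivity cancel the leading term of the variance, so that the average converges faster than expected. Motif moments were later used for general estimation problems \citep{BCL} and for testing \citep{BDER,GL}. Linear combinations of motif counts are the tests of the low-degree framework \citep{Hopkins,KWB}.

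Low-degree analyses usually treat one model at a time and require a bound on the moment of every motif. It is natural to look for a short list of motifs that is optimal in all models. \citet{YZZ} showed that stars form such a list, among polynomials of bounded degree, for the detection of an arbitrary planted subgraph; see also \citet{EH} for logarithmic degrees. In that setting the latent structure only increases edge probabilities. Block models allow deviations of both signs, and cancellations then make the question harder. \citet[Conjecture~1]{BB} conjectured that if a block model with arbitrary parameters is distinguished from $G(n,1/2)$ by a polynomial of bounded degree, then it is distinguished by the signed count of an edge, a star, the triangle or the 4-cycle. They treated four cases: two groups, group proportions bounded away from zero, diagonal deviations, and nonnegative deviations. They also singled out polynomials of degree $O(\log n)$ as lying beyond their methods. We know of no later progress on these questions.

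Here we disprove the conjecture in two ways. First, there are models with three groups that are detected by a complete bipartite graph $K_{2,t}$, but by no star and no polynomial of smaller degree. Second, for each $k$ there are models in which $K_k$ is the only connected motif with any signal. The second construction has a higher-order degeneracy resembling that observed by Ambroise and Matias.

One may then ask whether any simple list exists. We prove that the two obstructions are the only ones. In every block model, the supremum of the normalized moments of all motifs is equal to the supremum over cliques, stars and the graphs $K_{2,t}$. We combine this fact with conditioning and overlap arguments similar to those recalled above. The result is the low-degree detection threshold, up to factors $n^{o(1)}$, of every block model whose expected group sizes diverge. The lower bound holds for all degrees $o(\log^2n)$. We also determine which motifs must belong to every valid list.

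Section~\ref{sec:model} introduces the model and states the moment inequality. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:tests} the optimal tests for block models. The proofs are gathered in Section~\ref{sec:proofs}.

\section{Model and main result}\label{sec:model}

Let $(\Omega,\pi)$ be a probability space. A \emph{kernel} is a symmetric measurable function $W:\Omega^2\to[-1,1]$. We encode a graph on $\{1,\dots,n\}$ by $X_{ij}=1$ if $ij$ is an edge and $X_{ij}=-1$ otherwise, and consider the law $\pr$ given by
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
Z_1,\dots,Z_n \text{ are i.i.d.\ with law }\pi,\\
\{X_{ij}\}_{i<j}\text{ are independent given }\{Z_i\},\\
\esp(X_{ij}\mid Z_1,\dots,Z_n)=W(Z_i,Z_j).
\end{array}\right.
\end{equation}
The objects $\Omega,\pi,W$ may depend on $n$ in any way. A \emph{block model} is the case where $\Omega$ consists of $Q<\infty$ groups with proportions $\pi_q>0$. The null law $\pr_0$ corresponds to $W=0$ and is that of $G(n,1/2)$.

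A \emph{motif} is a nonempty simple graph without isolated nodes. For a motif $F$ with $v(F)$ nodes and $e(F)$ edges, its moment, its normalized moment and its \emph{signal} are
\[
m(F)=\int\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}d\pi(x_i),\qquad
\Psi(F)=|m(F)|^{1/v(F)},\qquad s(F)=n^{v(F)/2}m(F).
\]
Both $m$ and $s$ are multiplicative over connected components. The complete graph on $n$ nodes contains $N_F=n(n-1)\cdots(n-v(F)+1)/\aut(F)$ copies of $F$. The standardized signed count is
\[
T_F=N_F^{-1/2}\sum_{F'\text{ copy of }F}\ \prod_{ij\in E(F')}X_{ij}.
\]
It has mean $0$ and variance $1$ under $\pr_0$. For fixed $F$ we have $\esp T_F=(1+o(1))s(F)/\sqrt{\aut(F)}$.

We use the same criterion of success as \citet{YZZ} and \citet{BB}. A statistic $f$ \emph{separates} if
\[
\sqrt{\Var_0 f}+\sqrt{\Var f}=o(|\esp f-\esp_0f|).
\]
Thresholding $f$ then gives a test whose two error probabilities vanish. Let $\Adv_D$ be the supremum of $|\esp f-\esp_0f|$ over polynomials of degree at most $D$ with $\Var_0f\le1$. Products of distinct variables $X_{ij}$ are orthonormal under $\pr_0$, so that
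\begin{equation}\label{eq:adv}
\Adv_D^2=\sum_{F:\,e(F)\le D}N_F\,m(F)^2\le\sum_{F:\,e(F)\le D}\frac{s(F)^2}{\aut(F)},
\end{equation}
where the sums run over isomorphism classes of motifs. Separation in degree $D$ requires $\Adv_D\to\infty$.

We write $K_{1,t}$ for the star with $t$ leaves; thus $K_{1,1}=K_2$ is the edge, and $K_{2,2}$ is the 4-cycle. The \emph{windmill} $M_{k,t}$ consists of $t$ copies of $K_k$ that share one node and are otherwise disjoint. In particular $M_{2,t}=K_{1,t}$. We set
\[
d=\sup_x\Big|\int W(x,y)\,d\pi(y)\Big|,\qquad r=\sup_x\int W(x,y)^2d\pi(y),\qquad
\lambda=\max\{\Psi(K_{1,2}),\Psi(K_{2,2}),d,r\}.
\]
Finally, $u_n\prec1$ means that for each $\epsilon>0$ we have $|u_n|\le n^\epsilon$ for all large $n$.

\begin{theorem}\label{thm:main}
Let $H$ be a connected motif which is not a clique.
\begin{itemize}
\item[i)] Consider any sequence of models \eqref{eq:model}. If $s(K_{2,t})\prec1$ and $s(M_{k,t})\prec1$ for every $k\ge2$ and every even $t\ge2$, then $s(H)\prec1$.
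\item[ii)] Every kernel satisfies $\Psi(H)\le\lambda$.
\end{itemize}
\end{theorem}

Part i) makes no assumption on the label space, so it applies for instance to random geometric graphs. It shows that $\Adv_D\prec1$ for all fixed $D$ if and only if $s(F)\prec1$ for all cliques, windmills and graphs $K_{2,t}$.

The constant in part ii) is $1$ whatever the size of $H$, which will give access to growing degrees. Let
\begin{equation}\label{eq:Lambda}
\Lambda=\sqrt n\,\max\Big\{\Psi(K_{1,2}),\ \Psi(K_{2,2}),\ d,\ r,\ \sup_{k\ge2}\Psi(K_k)\Big\}.
\end{equation}
By multiplicativity,
\begin{equation}\label{eq:all}
|s(H)|\le\Lambda^{v(H)}\quad\text{for every motif }H.
\end{equation}
In a block model, $d$ and $r$ are the limits of $\Psi(K_{1,t})$ and $\Psi(K_{2,t})$ as $t\to\infty$ along even integers. For $r$, this is because $|\int W(x,y)W(x',y)\,d\pi(y)|$ attains its maximum at a pair with $x=x'$. Hence the supremum of $\Psi$ over all motifs equals its supremum over cliques, stars and the graphs $K_{2,t}$.

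For bipartite $H$, bounds on signed moments were obtained by \citet{Lovasz} through repeated use of the Cauchy--Schwarz inequality, and we rely on the same tool. The difficulty here is to gain a full factor $\lambda$ for each node of an arbitrary non-complete graph.

\section{Models that escape stars, triangles and 4-cycles}\label{sec:counter}

\subsection{A model with three groups}

Fix an even integer $t\ge4$ and let $b\to\infty$ with $b\le n^{1/(16t)}$. The groups are called $0,+,-$, and we put
\begin{equation}\label{eq:three}
\pi_0=n^{-1/2}b^{1-2t},\qquad \pi_\pm=\frac{1-\pi_0}{2},\qquad W(0,\pm)=W(\pm,0)=\pm b^2n^{-1/4}.
\end{equation}
All other values of $W$ are zero.

\begin{theorem}\label{thm:three}
In model \eqref{eq:three}, the statistic $T_{K_{2,t}}$ separates. However, $s(F)\to0$ if $F$ is a star, a clique, or any motif with fewer than $2t$ edges. In particular $\Adv_{2t-1}\to0$.
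\end{theorem}

The case $t=4$ already disproves the conjecture. Since \citet{BB} prove it for two groups, three is the minimum. Two nodes of group $0$ have unusually similar neighbourhoods, but such pairs are too rare to affect the 4-cycle count. A high power of the codegree isolates them. The same mechanism is behind covariance thresholding in sparse principal component analysis \citep{DM}.

\subsection{Models detected by a single clique}

Fix $k\ge2$ and let $p\to\infty$ be a prime with $p\le n^{1/5}$. On $\mathbb F_p^2$ define the kernel
\begin{equation}\label{eq:U}
U\big((a,b),(a',b')\big)=\mathrm{Re}\ \omega^{(k-1)(ab'+a'b)+ab+a'b'},
\end{equation}
where $\omega$ is a primitive $p$-th root of unity. We take $J=\lfloor p^{3/2}\rfloor$ classes. Each class consists of $p^2$ groups, indexed by $\mathbb F_p^2$, of proportion $n^{-1/2}p^{-2}$ each. One further group receives the remaining probability. We let $W=U$ inside each class and $W=0$ elsewhere.

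\begin{theorem}\label{thm:clique}
In this model, $s(K_k)$ is of order $\sqrt p$ and $T_{K_k}$ separates. Every other connected motif $F$ satisfies $0\le s(F)\le p^{-1/2}$ for large $n$. In particular $\Adv_D\to0$ for $D<\binom k2$.
\end{theorem}

There are at most $p^{7/2}+1$ groups, so their number may diverge arbitrarily slowly. The exponents in \eqref{eq:U}, summed over the edges of $K_k$, give $(k-1)(\sum a_i)(\sum b_i)$. This quantity is biased, yet its law does not change when $k-1$ of the labels are revealed. This is the degeneracy mentioned in the introduction.

A model detected only by triangles was already given by \citet{BB}. The use of forms over finite fields to bias clique densities goes back to \citet{Thomason}. \citet{CHL} construct signed kernels with $|m(K_4)|>m(K_{2,2})$, starting from an affiliation matrix with four groups.

\subsection{Asymptotic normality of the failing counts}

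The counts that fail in these examples do not merely miss the separation criterion. They have the same limit law under both hypotheses.

\begin{proposition}\label{prop:clt}
Suppose that $s(H)=o(\sqrt n)$ for every connected motif $H$. If $F_1,\dots,F_h$ are non-isomorphic connected motifs with $s(F_i)\to0$, then $(T_{F_1},\dots,T_{F_h})$ converges in distribution to $\mathcal N(0,I_h)$ under both $\pr$ and $\pr_0$.
\end{proposition}

The statement under $\pr_0$ is classical \citep{Janson}. The hypothesis holds in Theorem~\ref{thm:clique}, and in Theorem~\ref{thm:three} when $b=n^{o(1)}$.

\section{Optimal tests for block models}\label{sec:tests}

A large signal may come from labels that almost never occur in the sample, and it is then useless for testing. We exclude this by asking that every group be populated.

\begin{hyp}\label{hyp:size}
The model is a block model and $\pi_{\min}=\min_q\pi_q$ satisfies $n\pi_{\min}\to\infty$.
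\end{hyp}

The models of Section~\ref{sec:counter} satisfy this assumption. It places no restriction on $W$, and it allows any number $Q=o(n)$ of groups.

\subsection{Arbitrary number of groups}

For even $t$, let
\[
\A_t=\{K_2,K_3,\dots,K_t\}\cup\{K_{1,2},K_{2,2},K_{1,t},K_{2,t}\}.
\]

\begin{theorem}\label{thm:threshold}
Let $\Lambda$ be defined by \eqref{eq:Lambda} and fix $\delta\in(0,1/2]$.
\begin{itemize}
\item[i)] Under Assumption~\ref{hyp:size}, suppose that $\Lambda\ge n^\delta$, and fix an even $t>4/\delta$. Then there are motifs $F_n\in\A_t$ such that $T_{F_n}$ separates and $|s(F_n)|\ge n^\delta$ for large $n$.
\item[ii)] In any sequence of models \eqref{eq:model}, if $\Lambda e^{\sqrt D}\to0$ then $\Adv_D\to0$. This holds in particular when $\Lambda\le n^{-\delta}$ and $D\le(\delta\log n)^2/4$.
\end{itemize}
\end{theorem}

The threshold is thus $\Lambda=n^{o(1)}$. The statistician need not know the parameters: by Chebyshev's inequality, the test that rejects when $\max_{F\in\A_t}|T_F|>\log n$ is consistent against every alternative covered by i).

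Call a family $\mathcal F$ of connected motifs \emph{universal} if it has the following property. Whenever Assumption~\ref{hyp:size} holds and $\Adv_D\ge n^\epsilon$ for some fixed $D$ and $\epsilon>0$, there are motifs $F_n$ in a finite subset of $\mathcal F$ such that $T_{F_n}$ separates.

\begin{corollary}\label{cor:universal}
The cliques, the stars and the graphs $K_{2,t}$ together form a universal family. A family made of cliques, stars and finitely many other motifs is never universal. A connected motif belongs to every universal family if and only if it is a clique, $K_{1,2}$ or $K_{2,2}$.
\end{corollary}

\subsection{Bounded number of groups}

When $Q$ is bounded, we can dispense with the cliques and with the margin $n^\epsilon$. The proportions may tend to zero at unrelated rates.

\begin{theorem}\label{thm:bounded}
For each $D$ there is a finite set $\mathcal B_D$ of graphs of the form $K_{1,t}$ or $K_{2,t}$ with the following property. Suppose that Assumption~\ref{hyp:size} holds, that $Q$ is bounded and that $\Adv_D\to\infty$. Then $T_{F_n}$ separates for some $F_n\in\mathcal B_D$.
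\end{theorem}

In this setting the conjecture therefore becomes true once the graphs $K_{2,t}$ are added to the list. All the counts involved are functions of degrees and codegrees, so they can be computed from a single matrix product.

Our results leave two points open. When $Q$ is unbounded, we do not identify the best motifs inside the window $\Lambda=n^{o(1)}$. Without Assumption~\ref{hyp:size}, Theorem~\ref{thm:main} still controls the advantage, but we do not know which counts suffice for separation.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We cut $H$ into cliques, bound the contribution of each clique by induction on its size, and deduce ii) from i) by taking tensor powers.

\paragraph*{Preliminaries.}
We prove i) in a slightly wider setting. The index $n$ runs over an infinite set of integers, and $\nu=\nu_n$ is a measure on $\Omega$ of total mass $V\le n^{O(1)}$. All integrals are taken with respect to products of $\nu$, and $s(F)$ denotes $\int\prod_{ij\in E(F)}W(x_i,x_j)$. The theorem is the case $\nu=\sqrt n\,\pi$.

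Every function below is bounded by a power of $n$. Let $g$ be such a function on $\Omega^R$, with $R$ a finite set. As in random matrix theory \citep{EKY}, we write $g\prec1$ if, for all $\epsilon,A>0$, the set $\{|g|>n^\epsilon\}$ has measure at most $n^{-A}$ for large $n$. When $R=\emptyset$ this is the earlier notation. Such exceptional sets contribute less than any power of $1/n$ to our integrals. By Markov's inequality,
\begin{equation}\label{eq:markov}
\int|g|^L=O(n^B)\text{ for every even $L$, with $B$ independent of $L$}\quad\Longrightarrow\quad g\prec1.
\end{equation}

For $I\subseteq R$, let $\|f\|_I$ be the $L^2$ norm of $f$ in the variables $x_I$. It is a function of $x_{R\setminus I}$, and $\|f\|_\emptyset=|f|$. We call $f$ \emph{good} if $\|f\|_I\prec1$ for every $I\subseteq R$. The next lemma is a variant of the generalized Cauchy--Schwarz inequality \citep{Finner,Lovasz}, in which a variable may occur more than twice.

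\begin{lemma}\label{lem:product}
Let $f_i$ be a good function on $\Omega^{R_i}$, for $1\le i\le h$. If each element of $\bigcup_iR_i$ belongs to at least two of the sets $R_i$, then $\int\prod_i|f_i|\prec1$.
\end{lemma}

To prove it, assign each variable to the first two indices $i$ such that $R_i$ contains it. Let $I_i$ be the set of variables assigned to $i$. Fix $\epsilon>0$ and multiply $f_i$ by the indicator of $\{\|f_i\|_{I_i}\le n^\epsilon\}$. This changes the integral by $o(1)$, and now $\|f_i\|_{I_i}\le n^\epsilon$ everywhere.

We remove the factors in the order $i=h,h-1,\dots,1$. At step $i$ only the factors $1,\dots,i$ remain. A variable whose second index is $i$ occurs in exactly two of them. We integrate it by the Cauchy--Schwarz inequality, which replaces these two factors by their $L^2$ norms in that variable. Once this is done for all such variables, every variable of $I_i$ has been integrated, since those with first index $i$ were treated at earlier steps. No variable of $R_i\setminus I_i$ has been integrated. The $i$-th factor is therefore $\|f_i\|_{I_i}$, and we bound it by $n^\epsilon$. In total the integral is at most $n^{h\epsilon}+o(1)$, which proves the lemma.

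\paragraph*{Cutting a graph into cliques.}
A \emph{piece} $(C,R)$ consists of a nonempty clique $C$, a disjoint nonempty set $R$, and edges between $C$ and $R$ such that every node of $R$ has a neighbour in $C$. There are no edges inside $R$. Its function $f_{C,R}(x_R)$ is the integral over $x_C$ of the product of $W$ along all its edges.

A \emph{splitting} of a graph $G$ is a family of disjoint nonempty cliques $C_1,\dots,C_h$ such that
\begin{itemize}
\item no edge joins two different cliques;
\item the set $R_i$ of neighbours of $C_i$ outside $C_i$ is nonempty for each $i$;
\item every node outside $\bigcup_iC_i$ belongs to at least two of the sets $R_i$.
\end{itemize}
Integrating first over the cliques, and bounding the remaining edges by $1$, gives
\begin{equation}\label{eq:split}
|s(G)|\le\int\prod_{i=1}^h|f_{C_i,R_i}|.
\end{equation}

Every connected non-complete graph $H$ has a splitting. Indeed, let $\alpha\ge2$ be its independence number. Among the families of $\alpha$ disjoint nonempty cliques with no edges between them, choose one that covers as many nodes as possible. Connectedness gives $R_i\neq\emptyset$. Suppose that an uncovered node $u$ has neighbours in at most one clique, say none in $C_2,\dots,C_\alpha$. If $u$ is adjacent to all of $C_1$, we can enlarge $C_1$. Otherwise $u$, a non-neighbour of $u$ in $C_1$, and one node from each other clique form an independent set of size $\alpha+1$. Both cases are impossible.

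By \eqref{eq:split} and Lemma~\ref{lem:product}, part i) follows once we show that \emph{the function of every piece is good}.

\paragraph*{Rooted cliques.}
Suppose that $R$ is a single node adjacent to all of $C$. We then write $\kappa_k$ for $f_{C,R}$, where $k=|C|+1$. For even $t$ we have $\int\kappa_k^t=s(M_{k,t})\prec1$. The case $t=2$ and \eqref{eq:markov} show that $\kappa_k$ is good.

\paragraph*{Pieces with $|C|=1$.}
Their functions are $g_j(x_1,\dots,x_j)=\int\prod_{i}W(x_i,y)\,d\nu(y)$. Since $g_1=\kappa_2$, we assume $j\ge2$. Integrating over either side of a complete bipartite graph gives
\[
s(K_{j,L})=\int g_j^L=\int g_L^j .
\]
Since $|g_L|\le V$, for even $L$ we get $\int g_j^L\le V^{j-2}\int g_L^2=V^{j-2}s(K_{2,L})$. The power of $V$ does not depend on $L$, so \eqref{eq:markov} yields
\begin{equation}\label{eq:gj}
g_j\prec1\quad\text{for all }j\ge2.
\end{equation}
This treats $I=\emptyset$. For nonempty $I$, put $S=R\setminus I$. Then
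\[
\|g_j\|_I^2=\iint g_2(y,y')^{|I|}\prod_{i\in S}W(x_i,y)W(x_i,y')\,d\nu(y)\,d\nu(y').
\]
If $|I|\ge2$, this is at most $\int(g_2^2+g_2^{2|I|})=s(K_{2,2})+s(K_{2,2|I|})\prec1$. If $|I|=1$, then $|S|\ge1$, and for every $L\ge1$,
\[
\int\|g_j\|_I^{2L}=\int\prod_{l=1}^Lg_2(y_l,y_l')\;g_{2L}(y_1,y_1',\dots,y_L,y_L')^{|S|}
\le s(K_{2,2})^{L/2}\Big(\int g_{2L}^{2|S|}\Big)^{1/2}.
\]
The right side is $\prec1$, by \eqref{eq:gj} and because $\int g_{2L}^2=s(K_{2,2L})\prec1$. By \eqref{eq:markov}, $g_j$ is good.

\paragraph*{The induction step.}
Let $(C,R)$ be a piece with $|C|\ge2$ which is not a rooted clique, and assume that all pieces with a smaller clique have good functions. We choose $C_0\subsetneq C$ and $R_0\subseteq R$ as follows.
\begin{itemize}
\item[(a)] If some node of $C$ has no neighbour in $R$, let $C_0$ be the set of all such nodes and let $R_0=R$.
\item[(b)] If every node of $C$ has at least two neighbours in $R$, let $C_0=\emptyset$ and $R_0=R$.
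\item[(c)] Otherwise every node of $C$ has a neighbour in $R$, and some node has exactly one, say $u$. Let $C_0$ be the set of nodes of $C$ whose only neighbour in $R$ is $u$, and let $R_0=R\setminus\{u\}$.
\end{itemize}
In case (a), $C_0\neq C$ because $R$ has neighbours in $C$. In case (c), $C_0=C$ would force $R=\{u\}$, and the piece would be a rooted clique. In all cases no edge joins $C_0$ to $R_0$.

Fix $I\subseteq R$ and $L\ge1$. We have $\int\|f_{C,R}\|_I^{2L}=s(G)$, where $G$ is made of $2L$ copies of the piece. All the copies share the nodes of $R\setminus I$, and they are grouped in $L$ pairs, each pair sharing a copy of $I$. We claim that the copies of $C_0$ (if it is nonempty), together with the copies of the nodes of $R_0$ taken as singletons, form a splitting of $G$.

No edge joins two of these cliques. Each has an outside neighbour, in a copy of $C\setminus C_0$. In cases (a) and (c), a node in a copy of $C\setminus C_0$ is adjacent to its own copy of $C_0$ and to a copy of a node of $R_0$. In case (b), it is adjacent to two singletons. The only other uncovered nodes are the copies of $u$ in case (c). Each of them is shared by at least two copies of the piece, and so is adjacent to two copies of $C_0$. This proves the claim.

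All cliques of this splitting have fewer than $|C|$ nodes. The induction hypothesis, \eqref{eq:split} and Lemma~\ref{lem:product} give $s(G)\prec1$. As $L$ is arbitrary, \eqref{eq:markov} gives $\|f_{C,R}\|_I\prec1$. This completes the proof of i).

\paragraph*{The exact inequality.}
Fix a kernel. If $\lambda=0$, then $W=0$ almost everywhere and ii) is trivial. Otherwise take $\nu=\pi/\lambda$, so that
\[
|\kappa_2|\le1,\qquad \sup_x\int W(x,y)^2d\nu(y)\le1,\qquad s(K_{1,2})\le1,\qquad s(K_{2,2})\le1.
\]
We have to show that $|s(H)|\le1$. We first check that
\begin{equation}\label{eq:basic}
0\le s(K_{2,t})\le1\quad\text{and}\quad 0\le s(M_{k,t})\le1\qquad(k\ge2,\ t\text{ even}).
\end{equation}
The Cauchy--Schwarz inequality gives $|g_2|\le1$, hence $s(K_{2,t})\le s(K_{2,2})\le1$. For windmills it suffices to prove $\int\kappa_k^2\le1$ and $|\kappa_k|\le1$. Both hold for $k=2$, so let $k\ge3$.

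For $z\in\Omega^{k-2}$ write $\chi(z)=\prod_{i<j}W(z_i,z_j)$, and let
\[
\rho(x,y)=\int\chi(z)\prod_iW(x,z_i)W(y,z_i)\,d\nu^{k-2}(z).
\]
Then $\kappa_k(x)=\int W(x,y)\rho(x,y)\,d\nu(y)$, and therefore
\[
\int\kappa_k^2\le\int\rho^2=\iint\chi(z)\chi(z')\,g_{2k-4}(z,z')^2\le s(K_{2,2k-4})\le1.
\]

Next, the integral operator with kernel $W$ has norm at most $s(K_{2,2})^{1/4}\le1$. As $\kappa_3(x)$ is its quadratic form at $W(x,\cdot)$, we get $|\kappa_3|\le1$. For $k\ge4$, the kernel $P_x(y,z)=|W(x,y)W(y,z)|$ has Hilbert--Schmidt norm at most $1$. We keep only the edges at the root and a cycle through the other $k-1$ nodes. This gives $|\kappa_k(x)|\le\mathrm{tr}(P_x^{k-1})\le1$, and \eqref{eq:basic} follows.

For $n=2^j$, consider the kernel $\prod_{l=1}^jW(x_l,y_l)$ on $(\Omega^j,\nu^{\otimes j})$. The total mass is a fixed power of $n$, and the signal of a motif $F$ is $s(F)^j$. By \eqref{eq:basic}, part i) applies. Hence $|s(H)|^j\le2^{\epsilon j}$ for every $\epsilon>0$ and large $j$, that is, $|s(H)|\le1$.
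\end{proof}

From now on $s$ has its meaning from Section~\ref{sec:model}. The following variance bound comes from an overlap expansion similar to that of \citet{AM}. Its use in combination with a maximizer of $\Psi$ follows \citet{YZZ} and \citet{BB}.

\begin{lemma}\label{lem:var}
For a fixed connected motif $F$,
\[
\Var\,T_F\le1+O(n^{-1/2})\max_\Delta|s(\Delta)|,
\]
where $\Delta$ runs over the motifs formed by the symmetric difference of the edge sets of two distinct copies of $F$ with a common node.
\end{lemma}

\begin{proof}
Let $v=v(F)$. Node-disjoint copies give independent products, and pairs of equal copies contribute at most $1$ in total. Consider two distinct copies with $j\ge1$ common nodes. Their covariance is $m(\Delta)-m(F)^2\le|m(\Delta)|$. Let $i$ be the number of common nodes that have the same incident edges in both copies. Then $v(\Delta)=2v-j-i$. Moreover $i\le j-1$, since otherwise the copies would coincide by connectedness. There are $O(n^{2v-j})$ pairs with a given overlap pattern. After division by $N_F$, they contribute at most
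\[
O\big(n^{v-j}n^{-(2v-j-i)/2}\big)|s(\Delta)|=O(n^{(i-j)/2})|s(\Delta)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $F$ be connected. A labelling has nonzero weight only if the set $A$ of nodes labelled $0$ and its complement $B$ form a bipartition of $F$. The sum over the signs of the nodes of $B$ vanishes unless all these nodes have even degree. In that case $|A|\ge2$, $e(F)$ is even, and the contribution to $s(F)$ is
\begin{equation}\label{eq:contrib}
b^{(1-2t)|A|}\prod_{u\in B}(1-\pi_0)\,n^{1/2-\deg(u)/4}\,b^{2\deg(u)}\ \le\ b^{(1-2t)|A|+2e(F)}.
\end{equation}
There are at most two choices of $(A,B)$. Thus $s(F)=0$ if $F$ is not bipartite or $e(F)$ is odd, which covers all cliques. In general $0\le s(F)\le2b^{2-4t+2e(F)}$, which tends to zero when $e(F)\le2t-2$. For a star with $j\ge2$ leaves, $A$ must be the set of leaves, so that $s(K_{1,j})\le b^{(3-2t)j}\to0$. Disconnected motifs are handled by multiplicativity, and \eqref{eq:adv} gives $\Adv_{2t-1}\to0$.

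For $K_{2,t}$, the choice $|A|=2$ in \eqref{eq:contrib} gives $s(K_{2,t})\ge(1-\pi_0)^tb^2\to\infty$. Each $\Delta$ in Lemma~\ref{lem:var} has at most $4t$ edges, so $s(\Delta)=O(b^{8t})=O(\sqrt n)$. The variance of $T_{K_{2,t}}$ is therefore bounded, and this statistic separates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $m_U(F)$ be the moment of $U$ under the uniform law on $\mathbb F_p^2$. Each class has probability $n^{-1/2}$, so $s(F)=J\,m_U(F)$ for connected $F$.

For $\sigma\in\{\pm1\}^{E(F)}$, define a symmetric matrix $G=G_\sigma$ over $\mathbb F_p$, indexed by $V(F)$, as follows. We put $G_{uv}=(k-1)\sigma_{uv}$ if $uv$ is an edge, $G_{uv}=0$ for the other pairs $u\neq v$, and $G_{uu}=\sum_{v:\,uv\in E(F)}\sigma_{uv}$. Writing each real part as the mean of two conjugates, with $\mathbf a,\mathbf b$ independent and uniform on $\mathbb F_p^{V(F)}$, we obtain
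\[
m_U(F)=2^{-e(F)}\sum_\sigma\esp\,\omega^{\mathbf a^\top G_\sigma\mathbf b}=2^{-e(F)}\sum_\sigma p^{-\mathrm{rank}\,G_\sigma}.
\]
Take $p>k+v(F)$. Then no $G_\sigma$ is zero.

Suppose that $G$ has rank one, so that $G_{uv}^2=G_{uu}G_{vv}$ for all $u,v$. Since $F$ has no isolated node, all diagonal entries are nonzero. Hence all entries are nonzero, and $F=K_j$ for some $j$. We have $G_{uu}G_{vv}=(k-1)^2$ for $u\ne v$. The diagonal entries are all equal: this follows from these relations if $j\ge3$, and from the definition if $j=2$. Their common value is $\varepsilon(k-1)$ with $\varepsilon=\pm1$. Thus $G=\varepsilon(k-1)ww^\top$ for some $w\in\{\pm1\}^j$, and $\sigma_{uv}=\varepsilon w_uw_v$. The definition of $G_{uu}$ now reads
\[
w_u\sum_vw_v\equiv k\pmod p\quad\text{for every }u.
\]
It follows that all the $w_u$ are equal and that $j=k$. Conversely, for $F=K_k$ and $\sigma\equiv1$ all entries of $G$ equal $k-1$, so the rank is one.

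We have shown that $2^{-\binom k2}/p\le m_U(K_k)\le1/p$, and that $0\le m_U(F)\le p^{-2}$ for every other connected $F$. Multiplying by $J$ gives the stated signals, and \eqref{eq:adv} gives the statement on $\Adv_D$. Finally, the symmetric difference of two distinct overlapping copies of $K_k$ is connected and not complete. Lemma~\ref{lem:var} yields $\Var\,T_{K_k}\le1+o(1)$, so $T_{K_k}$ separates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
The law $\pr_0$ is a special case, so we work under $\pr$. We expand a joint moment $\esp(T_{F_{i_1}}\cdots T_{F_{i_\ell}})$ over $\ell$-tuples of copies, which we sort into finitely many overlap patterns. For a given pattern, let $H_1,\dots,H_c$ be the components of the graph formed by the edges used an odd number of times.

The $\ell$ copies and these $c$ components form a list of connected graphs that covers each edge an even number of times. Each node $u$ of their union thus belongs to $\mu_u\ge2$ members of the list. With $x=\sum_u(\mu_u-2)$, the union has $(\sum_av(F_{i_a})+\sum_jv(H_j)-x)/2$ nodes. The contribution of the pattern is therefore
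\[
O\Big(n^{-x/2}\prod_{j=1}^c|s(H_j)|\Big).
\]
If $\mu_u=2$, the two members containing $u$ have the same edges at $u$. By connectedness, a member all of whose nodes have $\mu_u=2$ coincides with another member.

The $H_j$ are node-disjoint. So each of them either coincides with one of the $\ell$ copies, and then $s(H_j)\to0$, or contains its own node with $\mu_u\ge3$, and then we use $n^{-1/2}s(H_j)\to0$. Only patterns with $c=0$ and $x=0$ survive. In these, the copies are matched into equal pairs, and different pairs are node-disjoint. Each pairing of equal indices among $i_1,\dots,i_\ell$ contributes $1+o(1)$. By Wick's formula, the joint moments converge to those of $\mathcal N(0,I_h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For i) we distinguish two cases. It suffices to treat each of them along the values of $n$ where it occurs.

\paragraph*{First case: $\sqrt n\max(d,r)\ge n^{\delta/2}$.}
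Let $a=1$ if $d\ge r$, and $a=2$ otherwise. Put
\[
g(x_1,\dots,x_a)=\sqrt n\int\prod_{i=1}^aW(x_i,y)\,d\pi(y),\qquad\mu=\esp\,g(Z_1,\dots,Z_a)^t .
\]
Some group $q$ satisfies $|g(q,\dots,q)|\ge n^{\delta/2}$, and $\pi_q\ge1/n$ for large $n$. Hence $\mu\ge n^{t\delta/2-2}\to\infty$, and $s(K_{a,t})=n^{a/2}\mu\ge n^\delta$ for large $n$. It remains to show that the unnormalized signed count $S$ of $K_{a,t}$ satisfies $\Var\,S=o((\esp S)^2)$. Note that $\esp S$ is of order $n^{a+t/2}\mu$.

As in \citet{AM}, we separate a term that depends only on the labels from a centred term. Let $A$ run over the sets of $a$ nodes. For $j\notin A$ let $Y_j=\prod_{i\in A}X_{ij}$, whose mean given $Z_A$ is $y=g(Z_A)/\sqrt n$. The copies of $K_{a,t}$ with small side $A$ contribute
\[
\sum_{|B|=t}\prod_{j\in B}Y_j=\binom{n-a}{t}y^t+\xi_A,\qquad
\xi_A=\sum_{l=1}^t\binom{n-a-l}{t-l}y^{t-l}\sum_{|B|=l}\prod_{j\in B}(Y_j-y),
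\]
where the sets $B$ are disjoint from $A$. We have $\esp\xi_A=0$.

Let $\phi\ge0$ be a symmetric function of $a$ labels and let $U_\phi=\sum_A\phi(Z_A)$. If $|A\cap A'|=i$, then $\esp(\phi(Z_{A'})\mid Z_A)\le\pi_{\min}^{-i}\esp\phi$. There are $O(n^{2a-i})$ such pairs, and disjoint sets give independent terms. By Assumption~\ref{hyp:size},
\begin{equation}\label{eq:ustat}
\Var\,U_\phi=O\Big(\sum_{i=1}^a(n\pi_{\min})^{-i}\Big)(\esp U_\phi)^2=o\big((\esp U_\phi)^2\big).
\end{equation}
With $\phi=g^t$, this shows that $S-\sum_A\xi_A$ has variance $o((\esp S)^2)$.

Now fix $A,A'$ and condition on $Z_{A\cup A'}$. The variables $Y_j-y$ attached to $A$ are independent and bounded by $2$, and they are centred for $j\notin A'$. Sorting the sets $B$ according to $B\cap A'$ splits $\sum_{|B|=l}\prod_{j\in B}(Y_j-y)$ into at most four sums of bounded orthogonal terms. Its conditional $L^2$ norm is thus $O(n^{l/2})$. Consequently the conditional $L^2$ norm of $\xi_A$ is $O(n^{t/2})\phi(Z_A)$, where now $\phi=(1+|g|)^{t-1}$. The same holds for $\xi_{A'}$. The conditional Cauchy--Schwarz inequality and \eqref{eq:ustat} give
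\[
\esp\Big(\sum_A\xi_A\Big)^2=O(n^t)\,\esp U_\phi^2=O(n^{t+2a})(\esp\phi)^2 .
\]
Since $\esp\phi\le(1+\mu^{1/t})^{t-1}=o(\mu)$, this is $o((\esp S)^2)$. Hence $T_{K_{a,t}}$ separates.

\paragraph*{Second case: $\sqrt n\max(d,r)<n^{\delta/2}$.}
In $K_k$, keep only the edges that join two fixed nodes to the other $k-2$. As $\int|W(x,z)W(y,z)|\,d\pi(z)\le r$, we get $|s(K_k)|\le n(\sqrt n\,r)^{k-2}$. For $k>t$ it follows that
\[
\sqrt n\,\Psi(K_k)\le n^{1/k+\delta/2}\le n^{3\delta/4}<\Lambda .
\]
The maximum in \eqref{eq:Lambda} is therefore attained at some $F\in\A_t$, and $|s(F)|=\Lambda^{v(F)}\ge n^\delta$. By \eqref{eq:all}, each $\Delta$ in Lemma~\ref{lem:var} satisfies $|s(\Delta)|\le\Lambda^{2v(F)}=s(F)^2$. Thus $\Var\,T_F\le1+O(n^{-1/2})s(F)^2$, and $T_F$ separates.

\paragraph*{The lower bound.}
There are at most $e^{2v\sqrt D}$ labelled graphs with $v$ nodes and at most $D$ edges. Indeed, if $v^2\le D$ their number is at most $2^{v^2}\le e^{v\sqrt D}$. Otherwise it is at most $(ev^2/D)^D=\exp\big(2D\log(v\sqrt{e/D})\big)$, and we use $\log u\le u/e$. A motif $F$ with $v$ nodes has $v!/\aut(F)$ labellings, so \eqref{eq:adv} and \eqref{eq:all} give
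\[
\Adv_D^2\le\sum_{v\ge2}\frac{(\Lambda e^{\sqrt D})^{2v}}{v!}.
\]
This proves ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A motif with at most $D$ edges has at most $2D$ nodes. If $\Adv_D\ge n^\epsilon$, then \eqref{eq:adv} and \eqref{eq:all} give $\Lambda\ge n^{\epsilon/(3D)}$ for large $n$. By Theorem~\ref{thm:threshold}, any family that contains $\A_t$ for arbitrarily large even $t$ is universal. This proves the first claim. It also shows that any single motif other than a clique, $K_{1,2}$ or $K_{2,2}$ can be omitted.

The second claim follows from Theorem~\ref{thm:three} with $t$ large and $b=n^{1/(16t)}$. Theorem~\ref{thm:clique}, with $p$ of order $n^{1/5}$, shows that every clique is needed. It remains to give, for each of $K_{1,2}$ and $K_{2,2}$, a model satisfying Assumption~\ref{hyp:size} in which this motif has a polynomially large signal and all other connected motifs have vanishing signal.

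For $K_{1,2}$, take $\pi$ uniform on $\{\pm1\}$ and $W(x,y)=n^{-7/10}(x+y)$. Then $s(K_2)=0$ and $s(K_{1,2})=n^{1/10}$. Any other connected $F$ is a triangle, or has $v(F)\ge4$ and $e(F)\ge v(F)-1$. In both cases $s(F)=O(n^{v(F)/2-7e(F)/10})\to0$.

For $K_{2,2}$, take $2J$ classes of probability $n^{-3/5}$, where $J=\lfloor n^{9/20}\rfloor$, and one further group with the remaining probability. Each class consists of two equally likely groups $x=\pm1$. Let $W(x,y)=xy$ inside $J$ of the classes, $W(x,y)=-xy$ inside the others, and $W=0$ elsewhere. For connected $F$, we have $s(F)=2Jn^{-v(F)/10}$ if $e(F)$ and all degrees are even, and $s(F)=0$ otherwise. The only such motif with at most four nodes is $K_{2,2}$. Its signal is of order $n^{1/20}$, and all the others are $O(n^{-1/20})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We first prove a moment inequality whose constant depends on $Q$. Let $t\ge2$ be even and let $H\neq K_2$ be a connected motif of maximum degree at most $t$. We claim that
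\begin{equation}\label{eq:Q}
\Psi(H)\le Q\lambda_t,\qquad\text{where }\lambda_t=\max\{\Psi(K_{1,2}),\Psi(K_{2,2}),\Psi(K_{1,t}),\Psi(K_{2,t})\}.
\end{equation}
If $\lambda_t=0$, then $W=0$. Otherwise put
\[
\nu_q=\pi_q/\lambda_t,\quad d_q=\sum_\ell\nu_\ell W(q,\ell),\quad r_q=\sum_\ell\nu_\ell W(q,\ell)^2,\quad w_q=\min(\nu_q^{-1/2},\nu_q^{-1/t}).
\]
For $j\in\{2,t\}$, the moments of $K_{1,j}$ and $K_{2,j}$ are sums of nonnegative terms indexed by the labels of the small side. Keeping one term gives $\nu_qd_q^j\le1$ and $\nu_q^2r_q^j\le1$. Hence $|d_q|\le w_q$ and $r_q\le w_q^2$.

It follows that $|W(q,\ell)|\le w_qw_\ell$. Indeed, if $\nu_\ell\ge1$, then $W(q,\ell)^2\le r_q/\nu_\ell\le w_q^2w_\ell^2$. The case $\nu_q\ge1$ is symmetric, and in the remaining case $w_q,w_\ell\ge1$.

In $m(H)/\lambda_t^{v(H)}$ we first sum over the labels of the leaves, each of which produces a factor $d_q$ at its neighbour. At most $Q^{v(H)}$ terms remain, indexed by the labels $q_u$ of the other nodes. Each is bounded in absolute value by $\prod_u\nu_{q_u}w_{q_u}^{\deg(u)}$. Every factor is at most $1$, because $2\le\deg(u)\le t$. This proves \eqref{eq:Q}. Letting $t\to\infty$, we also get $\Psi(K_k)\le Q\lambda$ for all $k\ge3$, so that
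\begin{equation}\label{eq:QL}
\Lambda\le Q\sqrt n\,\max\{\Psi(K_2),\lambda\}.
\end{equation}

Now fix an even $t\ge\max(D,4)$, let $\delta=1/(4t+8)$, and fix an even $t'>4/\delta$. We take
\[
\mathcal B_D=\{K_2,K_{1,2},K_{2,2},K_{1,t},K_{2,t},K_{1,t'},K_{2,t'}\}.
\]

Suppose first that $\Lambda\le n^\delta$. Since $\Adv_D\to\infty$, the largest value of $|s(H)|$ over connected motifs with at most $D$ edges diverges. By \eqref{eq:Q}, we have $|s(F_n)|\to\infty$ for some $F_n$ among the first five members of $\mathcal B_D$. These have at most $t+2$ nodes, so \eqref{eq:all} gives $|s(\Delta)|\le n^{2(t+2)\delta}=\sqrt n$ in Lemma~\ref{lem:var}. The variance of $T_{F_n}$ is bounded, and $T_{F_n}$ separates.

Suppose next that $\Lambda>n^\delta$. If $\sqrt n\max(d,r)\ge n^{\delta/2}$, the first case in the proof of Theorem~\ref{thm:threshold} shows that the count of $K_{1,t'}$ or of $K_{2,t'}$ separates. Otherwise, for large $n$, \eqref{eq:QL} provides $F\in\{K_2,K_{1,2},K_{2,2}\}$ with $|s(F)|\ge(\Lambda/Q)^{v(F)}\to\infty$. As $Q$ is bounded, \eqref{eq:all} and Lemma~\ref{lem:var} give $\Var\,T_F\le1+O(n^{-1/2})s(F)^2$, and $T_F$ separates.
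\end{proof}

\end{document}
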